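\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,booktabs,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[textwidth=165mm,textheight=245mm,centering]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0pt,topsep=2pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eq}{\approx}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\K}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\ld}{\backslash}
\title[Finite bases for almost all ai-semirings]{Finite Bases for Almost All\\ Additively Idempotent Semirings}
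\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that almost all finite additively idempotent semirings are
hereditarily finitely based, whereas almost all of those with a
multiplicative identity are nonfinitely based. Requiring a zero changes
neither limiting proportion of finitely based algebras. These statements
hold for labelled algebras and for isomorphism types. They follow from a
structure theorem: apart from a required zero or identity, a typical
algebra is built from a partial Latin square and a bipartite graph without
$4$-cycles. Each of the four classes has $((1+o(1))n/(2e^2))^{n^2/4}$
members of order $n$. The same formula therefore counts finite quantales
and finite residuated lattices.
\end{abstract}
\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:introduction}
An \emph{additively idempotent semiring}, or \emph{ai-semiring}, is a
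semilattice $(S,+)$ with an associative multiplication that distributes
over addition on both sides. It is \emph{finitely based} if finitely many
of its identities imply the rest, and \emph{hereditarily finitely based}
if every subvariety of $\Var(S)$ has a finite basis. The nonfinitely based
ai-semirings account for one of the 61 isomorphism types of order three
\cite{ZhaoThree,JRZ}, for 45 of the 866 types of order four \cite{Four},
and for 1736 of the 15751 types of order five \cite{Five}. These
proportions are about $1.6\%$, $5.2\%$ and $11.0\%$. We show that the
sequence nevertheless tends to zero, and that the limit becomes one when
a multiplicative identity is required.

A \emph{zero} is an element $0$ with $0+x=x$ and $0x=x0=0$ for all $x$.
An \emph{identity} is an element $1$ with $1x=x1=x$ for all $x$.

\begin{theorem}[Asymptotic classification]\label{thm:classification}
As $n\to\infty$, the proportions of finitely based and nonfinitely based
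ai-semirings of order $n$ have the following limits:
\[
\begin{array}{lcc}
\toprule\text{Class}&\mathrm{FB}&\mathrm{NFB}\\\midrule
\text{All ai-semirings}&1&0\\
\text{With a zero}&1&0\\
\text{With an identity}&0&1\\
\text{With a zero and an identity}&0&1\\\bottomrule
\end{array}
\]
For an absolute constant $c>0$ and all large $n$, all but a proportion
$n^{-cn}$ are hereditarily finitely based in the first row, and
nonfinitely based in the last two rows. These assertions hold both for
algebras on a fixed $n$-element set and for isomorphism types. They remain
true if the required zero and identity are named by constants.
\end{theorem}

The proof identifies the typical algebra. A \emph{partial Latin square}
is a set of triples, any two of which agree in at most one position. Let
$L,M$ be disjoint finite sets, let $Q\subseteq L\times L\times M$ be a
partial Latin square, and let $H\subseteq L\times M$ be a bipartite graph
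without $4$-cycles. Adjoin an element $\top$, and order
$L\cup M\cup\{\top\}$ by making $\top$ greatest and putting $a<z$ for
$(a,z)\in H$. Let addition be the join, and put
\[
 xy=\begin{cases}z,&(x,y,z)\in Q,\\
 \top,&\text{if $Q$ has no triple beginning with $x,y$.}\end{cases}
\]
We call the resulting algebra $S(Q,H)$ a \emph{Latin semiring}.

For $C\subseteq\{0,1\}$, let $\K_C(n)$ be the set of ai-semirings on a
fixed $n$-element set that have a zero if $0\in C$ and an identity if
$1\in C$. For $S\in\K_C(n)$, we also write $C$ for the set of these
required elements of $S$.

\begin{theorem}[Number and typical structure]\label{thm:structure}
For each $C\subseteq\{0,1\}$,
\[
 |\K_C(n)|=\left((1+o(1))\frac{n}{2e^2}\right)^{n^2/4}.
\]
For an absolute constant $c>0$ and all large $n$, all but a proportion
$n^{-cn}$ of the algebras $S\in\K_C(n)$ have the following properties.
\begin{enumerate}
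\item The set $S\setminus C$ is a subsemiring, and is a Latin semiring $S(Q,H)$.
\item Both $|L|$ and $|M|$ equal $n/2+O(n/\sqrt{\log n})$, and
$|Q|\geq|L||M|-n^{1.8}$. Every row, column and symbol occurs in at least
$n/3$ triples of $Q$.
\item The automorphism group of $S$ is trivial.
\end{enumerate}
The same statements hold for isomorphism types.
\end{theorem}

A finite ai-semiring with a zero is the same thing as a finite quantale,
and one with a zero and an identity amounts to a finite residuated
lattice. Theorem~\ref{thm:structure} thus describes these structures too.

Murski\u\i\ proved that almost all finite groupoids are finitely based
\cite{Murskii}. Kleitman, Rothschild and Spencer argued that almost all
finite semigroups are $3$-nilpotent \cite{KRS}; see \cite{DFM} for a
discussion of that argument. Neither statement applies to ai-semirings,
whose multiplications form a vanishing proportion of all semigroups, and
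neither is used here. Semirings of small order were counted by computer
in \cite{EMR}. For $H=\varnothing$, the algebra $S(Q,H)$ is a flat
semiring in the sense of \cite{JRZ}. Graphs without $4$-cycles enter the
enumeration of lattices in \cite{KL,KW}.

Our main tool is a partial Latin square attached to every finite
ai-semiring through its residuals. Sampling shows that, for almost all
algebras, this square is close to a complete Latin square of order $n/2$.
Associativity then restricts the behaviour of the exceptional elements,
and a switching argument removes all of them except $\top$ and $C$. The
last step cannot be omitted, since one additional element can destroy a
finite basis.

Section~\ref{sec:preliminaries} introduces the square, and
Section~\ref{sec:latin} contains three counting lemmas. The algebraic
reductions are in Section~\ref{sec:structure}. Sections~\ref{sec:positive}
and~\ref{sec:negative} decide the basis problem for the typical algebras.
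Both theorems are proved in Section~\ref{sec:assembly}.

\section{Preliminaries and known results}\label{sec:preliminaries}
\subsection{Conventions}
We write $[n]$ for the fixed carrier and put $\nu=1+|C|$. Logarithms are
natural, implied constants are absolute, and $n$ is large in all counting
arguments. An ai-semiring is ordered by $x\leq y\Longleftrightarrow x+y=y$.
Multiplication is monotone, and a finite ai-semiring has a greatest
element $\top$.

Every term expands to a \emph{polynomial}, which we identify with its
finite set of words. For a word $w$ and a polynomial $p$, the
\emph{absorption} $w\preceq p$ is the identity $p+w\eq p$. An identity
$p\eq q$ is equivalent to the absorption of each word on either side by
the other side. To prove that valid identities form a basis, it therefore
suffices to derive all valid absorptions. The ai-semiring axioms are
included in every basis. The set of variables of $w$ is $\supp(w)$.

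A \emph{line} of a partial Latin square is specified by a position and an
element. It contains the triples having that element in that position.
Lines in the three positions are called \emph{rows}, \emph{columns} and
\emph{symbols}. The triples on a line have distinct entries in each other
position. A possible entry that does not occur there is \emph{omitted} by
the line.

\subsection{Latin semirings}
We say that $Q\subseteq L\times L\times M$ \emph{avoids}
$H\subseteq L\times M$ if $(x,z),(y,z)\notin H$ whenever $(x,y,z)\in Q$.
A pair $(Q,H)$ is \emph{admissible} for $C$ if $Q$ is a partial Latin
square, $H$ has no $4$-cycle, and, when $1\in C$, the square $Q$ avoids $H$.

\begin{lemma}[Admissible pairs]\label{lem:construction}
Every Latin semiring is an ai-semiring. If $L,M\subseteq[n]$ are disjoint
and $|L|+|M|=n-\nu$, then there are at most $|\K_C(n)|$ admissible pairs
on $L,M$.
\end{lemma}
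\begin{proof}
Joins exist because two elements of $L$ have at most one common neighbour
in $H$. Every product of three elements is $\top$. If $s\ne s'$, then
$s+s'\notin L$, so $(s+s')t=\top$. The products $st,s't$ lie in
$M\cup\{\top\}$ and are not the same element of $M$, so $st+s't=\top$ as
well. The other distributive law is dual.

If $1\in C$, adjoin an identity with $1+s=\top$ for $s\ne1$. Up to
duality, the only new distributive law to check is $(1+s)t=t+st$ for
$s,t\ne1$. Both sides are $\top$, because $Q$ avoids $H$. If $0\in C$,
adjoin a zero. Once labels for the $\nu$ extra elements are fixed,
distinct pairs give distinct members of $\K_C(n)$.
\end{proof}

\subsection{Orders, residuals and tight triples}
\begin{lemma}[Covering pairs]\label{lem:covers}
In a join-semilattice of order $n$, two distinct elements have at most one
common upper cover, and there are at most $2n^{3/2}$ covering pairs. The
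number of semilattices on $[n]$ is $\exp(O(n^{3/2}\log n))$.
\end{lemma}
\begin{proof}
A common upper cover is the join of the two elements. If $z$ has $d_z$
lower covers, it follows that $\sum_z\binom{d_z}2\leq\binom n2$. The
Cauchy--Schwarz inequality gives $\sum_zd_z\leq n+n^{3/2}$. Finally, the
covering pairs determine the order.
\end{proof}

Let $S$ be a finite ai-semiring, and let $S_\bot$ be obtained by adjoining
a new zero $\bot$. The \emph{residual} $z/y$ is the sum of all
$x\in S_\bot$ with $xy\leq z$, and $x\ld z$ is defined dually. Residuals
are monotone in $z$ and satisfy
\begin{equation}\label{eq:residuals}
 xy\leq z\iff x\leq z/y\iff y\leq x\ld z,\qquad z/(wy)=(z/y)/w.
\end{equation}
Call $(x,y,z)\in S^3$ \emph{tight} if
\[
 xy=z,\qquad x=z/y,\qquad y=x\ld z.
\]
Let $\Gamma=\Gamma(S)$ be the set of tight triples. Any two entries of a
tight triple determine the third, so $\Gamma$ is a partial Latin square.

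\begin{lemma}[Recovery of multiplication]\label{lem:tight}
For all $x,y\in S$ there is a tight triple $(x',y',xy)$ with $x'\geq x$
and $y'\geq y$. Consequently $S$ is determined by its order together with
any set $\Delta\supseteq\Gamma$ of triples of the form $(s,t,st)$.
\end{lemma}
\begin{proof}
Put $z=xy$, $x'=z/y$ and $y'=x'\ld z$. Then $x'\geq x$, $y'\geq y$ and
$z\leq x'y'\leq z$. Also $x'\leq z/y'\leq z/y=x'$, so the triple is tight.
Thus $xy$ is the least third entry among the triples of $\Delta$ whose
first two entries dominate $x$ and $y$.
\end{proof}

\subsection{Perfect matchings}
We use two classical bounds. By Br\`egman's theorem \cite{Bregman}, a
bipartite graph with positive degrees $d_1,\ldots,d_k$ on one side has at
most $\prod_i(d_i!)^{1/d_i}$ perfect matchings. By the theorem of
Egorychev and Falikman \cite{Egorychev,Falikman}, a $d$-regular bipartite
graph with $\ell$ vertices on each side has at least
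$\ell!(d/\ell)^\ell\geq(d/e)^\ell$ perfect matchings.

\section{Counting partial Latin squares}\label{sec:latin}
\subsection{The number of squares}
For $\ell\geq m\geq0$, put
\[
 f(\ell,m)=f(m,\ell)=\ell\sum_{i=0}^{m-1}\log\frac{\ell-i}{e},
 \qquad F(n)=\max_{\ell+m=n}f(\ell,m).
\]
If $\ell+m=n$, then
\begin{equation}\label{eq:crude}
 f(\ell,m)\leq\ell m\log n=\tfrac14\bigl(n^2-(\ell-m)^2\bigr)\log n.
\end{equation}
If also $\ell-m=o(n)$, then $\ell!/(\ell-m)!=m!\,e^{o(n)}$, and Stirling's
formula gives $f(\ell,m)=\ell m(\log n-\log2-2)+o(n^2)$. Taking
$\ell-m\leq1$ and comparing with \eqref{eq:crude}, we see that the maximum
occurs with $\ell-m=o(n)$. Hence
\begin{equation}\label{eq:F}
 F(n)=\tfrac14n^2\bigl(\log n-\log2-2+o(1)\bigr)\geq\tfrac14n^2\log n-n^2.
\end{equation}

The next lemma adapts the usual count of Latin rectangles
\cite[Chapter 17]{vLW} to partial squares.

\begin{lemma}[Incomplete squares]\label{lem:count}
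Let $|L|=\ell$, $|M|=m$ and $\ell+m\leq n$.
\begin{enumerate}
\item If $\ell\geq m$, there are at least $e^{f(\ell,m)}$ partial Latin
squares in $L\times L\times M$.
\item For arbitrary $\ell,m$, the number with exactly $\ell m-u$ triples
is at most
\[
 \exp\bigl(f(\ell,m)+O(n\log^2n)\bigr)\,(e^4n^5/u^3)^u.
\]
The last factor, read as $1$ for $u=0$, is at most $\exp(O(n^{5/3}))$. It
is at most $e^{-u}$ for $u\geq n^{1.7}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), place the symbols one at a time, each along a perfect matching of
empty cells. After $i$ symbols have been placed, the empty cells form an
$(\ell-i)$-regular bipartite graph. The next symbol can therefore be placed
in at least $((\ell-i)/e)^\ell$ ways.

For (ii) we may assume $\ell\geq m$. Otherwise, interchanging columns with
symbols and adding empty rows gives a square with $m$ rows, $m$ columns,
$\ell$ symbols and the same $u$. First choose the $u$ row--symbol pairs and
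the $u$ column--symbol pairs that do not occur. There are at most
$(en^2/u)^{2u}$ choices. Suppose that row $a$ omits $u_a$ symbols.

Now place the symbols in turn. Each is a perfect matching of empty cells
between prescribed rows and columns. Put $\varphi(d)=(d!)^{1/d}$, an
increasing function. By Br\`egman's theorem the number of outcomes is at
most
\[
 \prod_{a\in L}\ \prod_{i=0}^{m-u_a-1}\varphi(\ell-i).
\]
We have $\varphi(d)\leq(d/e)(ed)^{1/d}$ and
$\prod_{d\leq n}(ed)^{1/d}=\exp(O(\log^2n))$. Also
\[
 \prod_{i=m-u_a}^{m-1}\frac{\ell-i}{e}\geq\frac{u_a!}{e^{u_a}}
 \geq\Bigl(\frac{u_a}{e^2}\Bigr)^{u_a},
 \qquad \prod_au_a^{u_a}\geq(u/n)^u,
\]
the last inequality by convexity. The number of outcomes is thus at most
$\exp(f(\ell,m)+O(n\log^2n))(e^2n/u)^u$. Multiplying by the number of
initial choices proves the bound.
\end{proof}

Choose $\ell\geq m$ attaining $F(n)$. Part (i) for $(\ell,m-\nu)$, and
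Lemma~\ref{lem:construction} with $H=\varnothing$, give
\begin{equation}\label{eq:lower}
 |\K_C(n)|\geq\exp\bigl(F(n)-3n\log n\bigr).
\end{equation}

\subsection{Expansion}
Fix the constants
\[
 \gamma=e^{-1500},\qquad\eta=\gamma/100.
\]
A \emph{test} consists of two orderings $(i,i',i'')$ and $(j,j',j'')$ of
the three positions, a partial map $\mu$ from $[n]$ to itself, and sets
$E(s)\subseteq[n]$ with $|E(s)|\leq\gamma n$ for $s\in[n]$. For a given
test, a \emph{mate} of $\tau\in Q$ is a triple $\tau'\in Q\setminus\{\tau\}$
such that
\[
 \tau'_j=\mu(\tau_i),\qquad \tau'_{j'}=\tau_{i'},\qquad
 \tau_{i''}\in E(\tau'_{j''}).
\]
A partial Latin square $Q\subseteq[n]^3$ is \emph{expanding} if, for every
test, fewer than $n^2/100$ of its triples have mates.

\begin{lemma}[Expansion is typical]\label{lem:expanding}
At most $\exp(F(n)-n^2)$ partial Latin squares in $[n]^3$ with at most
$n^2/4$ triples fail to be expanding.
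\end{lemma}
\begin{proof}
Take a test at which $Q$ fails. A triple has at most one mate, so the graph
joining triples to their mates is $3$-colourable. Hence some
$Q'\subseteq Q$ with $|Q'|\geq n^2/300$ consists of triples with mates in
$Q\setminus Q'$.

Record the test. For each pair in $[n]^2$, record whether it is
$(\tau_i,\tau_{i'})$ for a triple of $Q'$, for a triple of $Q\setminus Q'$,
or for none. The remaining entry of a triple of $Q\setminus Q'$ has at most
$n$ possible values. Once these are known, so is the mate of each
$\tau\in Q'$, and $\tau_{i''}$ has at most $\gamma n$ possible values. The
number of squares is at most
\[
 36(n+1)^n2^{n^2}3^{n^2}n^{n^2/4}\gamma^{n^2/300}\leq n^{n^2/4}e^{-3n^2}.
\]
Now use \eqref{eq:F}.
\end{proof}

\subsection{Sparse lines}
The error in Lemma~\ref{lem:count} is much larger than the effect of a
single line. The following comparison detects that effect.

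\begin{lemma}[Switching]\label{lem:switching}
Let $L,M\subseteq[n]$ be disjoint, each of size at least $(1/2-\eta/10)n$.
Let $H\subseteq L\times M$ with $|H|\leq2n^{3/2}$, and let $\QQ$ be the set
of partial Latin squares in $L\times L\times M$ avoiding $H$. Let $J$ be a
set of at most $n^{0.8}$ lines whose elements are incident with no edge of
$H$. Let $\QQ(J)$ consist of those $Q\in\QQ$ for which
$|Q|\geq|L||M|-n^{1.8}$ and each line of $J$ has at most $(1/2-\eta/2)n$
triples. Then
\[
 |\QQ(J)|\leq n^{-\eta n|J|/200}\,|\QQ|.
\]
\end{lemma}
\begin{proof}
By induction, it suffices to show that
$|\QQ(J)|\leq n^{-\eta n/200}|\QQ(J\setminus\{\lambda\})|$ for
$\lambda\in J$. Fix $Q\in\QQ(J)$. The \emph{defect} of a row or column is
the number of symbols it omits. The defect of a symbol is the number of
rows it omits, which is also the number of columns it omits. In each
position the defects sum to $|L||M|-|Q|$. Thus at most $n^{0.9}$ lines in
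each position have defect greater than $n^{0.9}$.

The line $\lambda$ omits at least $2\eta n/5$ entries in each of the other
two positions. At least $\eta n/3$ of these belong to lines outside $J$
with defect at most $n^{0.9}$. Using only such entries, choose
$h=\lfloor\eta n/10\rfloor$ new triples on $\lambda$ that form a partial
Latin square avoiding $H$. At each step there are at least
$(\eta n/3-h)^2-|H|\geq(\eta n/5)^2$ choices. There are therefore at least
$(\eta^2n/25)^h$ such sets of triples.

Insert the chosen triples. Each agrees in two positions with at most one
old triple, and these are the positions other than that of $\lambda$.
Delete these old triples. The resulting square $Q'$ is at least as large as
$Q$, and no other line of $J$ has gained a triple. Hence
$Q'\in\QQ(J\setminus\{\lambda\})$.

To recover $Q$ from $Q'$, first specify the inserted triples among those on
$\lambda$, in at most $2^n$ ways. Let $(x,y,z)$ be one of them. The defects
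of its lines have not increased. If $\lambda$ is a row, any deleted triple
$(x',y,z)$ lies in a row omitted by the symbol $z$ in $Q'$. Columns are
treated dually. If $\lambda$ is a symbol, any deleted triple $(x,y,z')$
has a symbol omitted by row $x$ in $Q'$. In each case there are at most
$n^{0.9}+1$ possibilities, including no deletion. Therefore
\[
 |\QQ(J)|\,(\eta^2n/25)^h\leq2^n(n^{0.9}+1)^h\,|\QQ(J\setminus\{\lambda\})|.
\]
The resulting factor is $n^{-(1-o(1))\eta n/100}$.
\end{proof}

\section{Structural reductions}\label{sec:structure}
\subsection{An approximate Latin square}
We first describe a semiring using the products with a small random set.
Random sets serve a similar purpose in the enumeration of racks \cite{AR}.

\begin{proposition}[Approximate structure]\label{prop:coarse}
We have $\log|\K_C(n)|=F(n)+O(n^{5/3}\log^2n)$. All but a proportion
$\exp(-n^{1.6})$ of the algebras $S\in\K_C(n)$ have a partition
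$S=L_0\cup M_0$ such that, with $Q_0=\Gamma\cap(L_0\times L_0\times M_0)$,
\begin{enumerate}
\item $\bigl||L_0|-|M_0|\bigr|\leq3n/\sqrt{\log n}$;
\item $|Q_0|\geq|L_0||M_0|-n^{1.7}$;
\item $Q_0$ is expanding;
\item $|\Aut S|\leq n^{o(n)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $D=6n^{2/3}\log n$. Let $M_0$ consist of the elements that are third
entries of at least $D$ tight triples, and put $L_0=S\setminus M_0$. Fix
$z\in M_0$. Each pair $(x,y)$ with $(x,y,z)\in\Gamma$ shares an element
with at most two other such pairs, so at least $D/3$ of them are mutually
disjoint. Put each element of $S$ into a set $W$ independently with
probability $n^{-1/3}$. The probability that $z\notin WW$ is at most
$(1-n^{-2/3})^{D/3}\leq n^{-2}$. By Markov's inequality, some $W$ with
$|W|\leq2n^{2/3}$ therefore satisfies $M_0\subseteq WW$.

In addition to $(L_0,M_0,Q_0)$, record the order, the set $W$, all products
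$sw$ and $ws$ with $s\in S$ and $w\in W$, and one factorization $z=ww'$
over $W$ for each $z\in M_0$. Record also the at most $nD$ tight triples
with third entry in $L_0$. By Lemma~\ref{lem:covers}, these additional data
have $\exp(O(n^{5/3}\log^2n))$ possible values. They determine every
product with a factor in $M_0$, since $zs=w(w's)$ and $sz=(sw)w'$. Every
tight triple is in $Q_0$, has been recorded, or has a factor in $M_0$.
By Lemma~\ref{lem:tight}, the data determine $S$.

Lemma~\ref{lem:count}(ii) bounds the number of choices of $(L_0,M_0,Q_0)$
by $\exp(F(n)+O(n^{5/3}))$. With \eqref{eq:lower}, this proves the first
assertion. If (i) fails, then $f(|L_0|,|M_0|)\leq F(n)-n^2$ by
\eqref{eq:crude} and \eqref{eq:F}. Failures of (ii) are bounded by
Lemma~\ref{lem:count}(ii). Failures of (iii) are bounded by
Lemma~\ref{lem:expanding}, since $|Q_0|\leq|L_0||M_0|\leq n^2/4$.
Altogether, at most $\exp(F(n)-n^{1.7}/2)$ algebras fail one of (i)--(iii).
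By \eqref{eq:lower}, their proportion is at most $\exp(-n^{1.6})$.

If (i) and (ii) hold, some column $y$ of $Q_0$ has $|L_0|-o(n)$ triples.
All but $o(n)$ elements of $L_0$ are then of the form $z/y$ with
$z\in M_0\subseteq WW$. An automorphism is determined by its values on $W$,
on $y$, and on the remaining $o(n)$ elements. This proves (iv).
\end{proof}

\subsection{Good elements}\label{sec:good}
For the rest of this section, fix $S\in\K_C(n)$ satisfying
Proposition~\ref{prop:coarse}(i)--(iv). Call a pair $(A,Z)$ of disjoint
subsets \emph{dense} if every line of $\Gamma\cap(A\times A\times Z)$ has at
least $(1/2-\eta)n$ triples. By (i) and (ii), only $O(n^{0.7})$ lines of
$Q_0$ have fewer than $(1/2-\eta/2)n$ triples. Deleting their elements from
$L_0$ and $M_0$ removes $O(n^{0.7})$ triples from each other line, and so
leaves a dense pair. Enlarge this to an inclusion-maximal dense pair
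$(A,Z)$.

The elements of $A\cup Z$ are \emph{good}, and the others are \emph{bad}.
Let $B$ be the set of bad elements, and put
$Q^*=\Gamma\cap(A\times A\times Z)$. We write $x\circ y=z$ for
$(x,y,z)\in Q^*$. By construction,
\begin{equation}\label{eq:close}
 |B|,\ |A\mathbin\triangle L_0|,\ |Z\mathbin\triangle M_0|=O(n^{0.7}),
 \qquad |Q^*\mathbin\triangle Q_0|=O(n^{1.7}).
\end{equation}
Density gives $(1/2-\eta)n\leq|A|,|Z|\leq(1/2+\eta)n$. Thus
\emph{each line of $Q^*$ omits at most $2\eta n$ entries in each other
position}. We use this repeatedly. All the assumptions are preserved by
reversing multiplication, so each statement below has a dual.

\begin{lemma}[Products of three good elements]\label{lem:products}
We have $ZA=AZ$ and $|ZA|\leq2/\gamma$. For every $\sigma\in ZA$ and
$w\in A$, each of the equations $zw=\sigma$ and $wz=\sigma$ has at least
$\gamma n/2$ solutions $z\in Z$.
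\end{lemma}
\begin{proof}
Given $x\in A$ and $z\in Z$, write $z=y\circ w$ with $x\circ y$ defined.
Then $xz=(x\circ y)w$. With the dual statement, this gives $AZ=ZA$.

Fix $\sigma=z_0w_0\in ZA$. For $w\in A$ put
\[
 E(w)=\{z\in Z:zw=\sigma\},\qquad E'(w)=\{z\in Z:wz=\sigma\}.
\]
For fixed $x,w\in A$, both $x\circ y$ and $y\circ w$ are defined for at
least $(1/2-3\eta)n$ elements $y$. The rule $x\circ y\mapsto y\circ w$ is a
bijection between two subsets of $Z$, each missing at most $4\eta n$
elements. By associativity, $x\circ y\in E(w)$ if and only if
$y\circ w\in E'(x)$. Hence $|E(w)|$ and $|E'(x)|$ differ by at most
$4\eta n$, and any two of the displayed sets differ in size by at most
$8\eta n$.

Whenever $x\circ y=z_0$ and $y\circ w_0$ is defined, put
$\mu(x)=y\circ w_0$. The map $\mu$ is injective, its domain has at least
$n/3$ elements, and $x\mu(x)=\sigma$. For each $x$ in its domain there are
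at least $n/3$ pairs of triples of $Q^*$ of the form
\[
 \tau=(x,y,x\circ y),\qquad\tau'=(y,w,\mu(x)).
\]
Here $(x\circ y)w=x\mu(x)=\sigma$, so $\tau_3\in E(\tau'_2)$. Each of
$\tau,\tau'$ determines the other, and $\tau=\tau'$ requires $x=y$. By
\eqref{eq:close}, at least $n^2/9-o(n^2)$ of these pairs consist of
distinct triples of $Q_0$.

If all the sets $E(w)$ had size at most $\gamma n$, these pairs would be
mates for a test with orderings $(1,2,3)$ and $(3,1,2)$, where $E(s)$ is
empty for $s\notin A$. Since $Q_0$ is expanding, some $|E(w)|$ exceeds
$\gamma n$. All the displayed sets therefore have at least
$(\gamma-8\eta)n\geq\gamma n/2$ elements. For fixed $w$, distinct values
$\sigma$ give disjoint sets $E(w)$, so $|ZA|\leq2/\gamma$.
\end{proof}

Every element of $Z$ is a product of two elements of $A$. The lemma
therefore gives
\begin{equation}\label{eq:collision}
 \text{for $z\in Z$ and good $s$, some $z'\in Z\setminus\{z\}$ satisfies $z's=zs$.}
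\end{equation}

Call an irreflexive relation $R\subseteq(A\times A)\cup(Z\times Z)$
\emph{invariant} if
\[
 (a,a')\in R\iff(a\circ y,a'\circ y)\in R
\]
whenever both products are defined.

\begin{lemma}[Invariant relations]\label{lem:invariant}
If $R$ is nonempty and invariant, then for every good $s'$ at least
$\gamma n/2$ elements $s$ satisfy $(s,s')\in R$.
\end{lemma}
\begin{proof}
Put $E(s')=\{s:(s,s')\in R\}$. If $z'=a'\circ y$, the map
$a\mapsto a\circ y$ shows that $|E(a')|$ and $|E(z')|$ differ by at most
$2\eta n$. Any two rows share a symbol, and any two symbols share a row.
Thus the numbers $|E(s')|$, for good $s'$, differ by at most $6\eta n$.

Since any two symbols share a column, $R$ contains a pair
$(a_0,a_0')\in A\times A$. Put $\mu(a_0\circ y)=a_0'\circ y$ whenever both
sides are defined. This injective map has at least $n/3$ elements in its
domain, and $(z,\mu(z))\in R$. For each $z$ in its domain there are at
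least $n/3$ pairs
\[
 \tau=(a,y,z),\qquad\tau'=(a',y,\mu(z))
\]
of triples of $Q^*$. The two triples are distinct, each determines the
other, and $a\in E(a')$. By \eqref{eq:close}, at least $n^2/9-o(n^2)$ such
pairs lie in $Q_0$. Expansion, with both orderings equal to $(3,2,1)$, shows
that some $|E(s')|$ exceeds $\gamma n$. The first paragraph completes the
proof.
\end{proof}

\begin{corollary}\label{cor:antichain}
The following statements hold.
\begin{enumerate}
\item The sets $A$ and $Z$ are antichains.
\item Let $s\ne s'$ both belong to $A$, or both to $Z$. At least
$\gamma n/2$ elements $t$ of the same set satisfy $t/s'=s/s'$. These
residuals $s/s'$ take at most $2/\gamma$ values altogether.
\item The residual $s/s$ is the same for all good $s$.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $(a'\circ y)/y=a'$, equation \eqref{eq:residuals} gives
\begin{equation}\label{eq:transport}
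 a\leq a'\iff a\circ y\leq a'\circ y,\qquad
 (a\circ y)/(a'\circ y)=a/a'.
\end{equation}
The strict order within $A$ and within $Z$ is therefore invariant. Apply
Lemma~\ref{lem:invariant} at a minimal element of $A$ to see that this
relation is empty. This proves (i).

For $\sigma\in S_\bot$, the pairs of distinct elements $t,t'$ of the same
set with $t/t'=\sigma$ also form an invariant relation. If it is nonempty,
each good $t'$ has at least $\gamma n/2$ such partners $t$. This proves both
parts of (ii). Finally, \eqref{eq:transport} gives $z/z=a/a$ whenever $z$
occurs in row $a$. Every symbol occurs in a row, and any two rows share a
symbol, so (iii) follows.
\end{proof}

\subsection{The remaining tight triples}
A triple is \emph{proper} if its good entries in the first two positions
lie in $A$ and its third entry, if good, lies in $Z$. It is \emph{diagonal}
if it has the form $(s/s,s,s)$ or $(s,s\ld s,s)$ with $s$ good.

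\begin{lemma}[Positions of good entries]\label{lem:proper}
Every tight triple with at least two good entries is proper or diagonal.
\end{lemma}
\begin{proof}
Let $(x,y,v)$ be tight and not diagonal. We check each pair of good
entries. Suppose that $x,y$ are good. If $x\in Z$, then
\eqref{eq:collision} gives $x'\in Z\setminus\{x\}$ with $x'y=v$. Thus
$x'\leq v/y=x$, although $Z$ is an antichain. Hence $x\in A$, and dually
$y\in A$.

Suppose that $y,v$ are good and $(y,v)\notin A\times Z$. We have $y\ne v$,
since the triple is not diagonal. We claim that $v'/y=v/y$ for some
$v'\ne v$ in the same set as $v$. If $y,v$ lie in the same set, this is
Corollary~\ref{cor:antichain}(ii). Otherwise $y\in Z$ and $v\in A$. Write
$y=y_1\circ y_2$ with $y_2\ne v$, choose $v'\in A\setminus\{v\}$ with
$v'/y_2=v/y_2$, and use \eqref{eq:residuals}. This proves the claim. Now
$x=v'/y$ gives $v=xy\leq v'$, again contrary to
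Corollary~\ref{cor:antichain}(i). The case of good $x,v$ is dual.
\end{proof}

For a bad element $u$, let $p(u)$ count the tight triples $(x,y,u)$ with
$x,y\in A$. Let $q(u)$ count the tight triples $(u,y,z)$ and $(y,u,z)$ with
$y\in A$ and $z\in Z$. Put $\varepsilon=(\log n)^{-1/5}$.

\begin{lemma}[Product or factor]\label{lem:role}
Every bad element $u$ satisfies $\min\{p(u),q(u)\}\leq\varepsilon n$.
\end{lemma}
\begin{proof}
Suppose $p(u)>\varepsilon n$, and let $Y$ be the set of middle entries of
the triples counted by $p(u)$. By \eqref{eq:close} and
Proposition~\ref{prop:coarse}, the product $y\circ w$ is undefined for only
$O(n^2/\sqrt{\log n})$ pairs in $A\times A$. Hence all but
$O(n/(\varepsilon\sqrt{\log n}))=o(\varepsilon n)$ elements $w\in A$ have
$y\circ w$ defined for some $y\in Y$. For these elements,
$uw=x(y\circ w)\in AZ$, where $(x,y,u)$ is the corresponding triple.
Distinct tight triples $(u,w,z)$ have distinct third entries, and
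$|AZ|\leq2/\gamma$. Thus there are $o(\varepsilon n)$ of them with $w\in A$.
The dual argument bounds the other triples counted by $q(u)$.
\end{proof}

A bad element $u$ is \emph{idle} if $p(u)=q(u)=0$.

\begin{lemma}[Idle elements]\label{lem:idle}
The following statements hold.
\begin{enumerate}
\item An element comparable with at least $\gamma n/10$ elements of each of
$A$ and $Z$ is idle. In particular, $\top$ is idle, and so is a zero.
\item An identity is idle, and is not a product with a good factor.
\item If $z\leq a$ with $z\in Z$ and $a\in A$, then $z\leq u\leq a$ for an
idle element $u=\sigma y$, where $y\in A$ and $\sigma\in S$ lies above at
least two elements of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Such an element $s$ is bad, since $A$ and $Z$ are antichains. Recall
that $2\eta n=\gamma n/50$. If $(s,y,z)$ is tight with $y\in A$ and
$z\in Z$, choose distinct $a,a'$ comparable with $s$ such that $a\circ y$
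and $a'\circ y$ are defined. These distinct elements of $Z$ are both
comparable with $sy=z$, which is impossible. With the dual statement, this
gives $q(s)=0$. If $(x,y,s)$ is tight with $x,y\in A$, choose distinct
elements $x\circ y'$ and $x\circ y''$ comparable with $s$. The monotone map
$t\mapsto x\ld t$ shows that $y'$ and $y''$ are both comparable with $y$.
This is also impossible, so $p(s)=0$.

(ii) If $st=1$ with $s$ good, then $z's=zs$ implies $z'=z$, contrary to
\eqref{eq:collision}. The case of good $t$ is dual. Hence $1=1\cdot1$ is
bad and $p(1)=0$. Also $q(1)=0$, because $A\cap Z=\varnothing$.

(iii) There are at least $n/3$ pairs $(x,y)$ with $x\circ y=z$ and
$y\ne a$. Each satisfies $x\leq a/y$. By
Corollary~\ref{cor:antichain}(ii), at least $\gamma n/6$ of them give the
same residual $\sigma=a/y$. Thus $\sigma$ lies above at least $\gamma n/6$
elements of $A$. Fix one such pair and put $u=\sigma y$, so that
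$z\leq u\leq a$. The element $u$ lies above $x'\circ y$ whenever
$x'\leq\sigma$ and this product is defined. This accounts for at least
$(\gamma/6-2\eta)n\geq\gamma n/10$ elements of $Z$. It also lies below each
of the at least $\gamma n/2$ elements $a'\in A$ with $a'/y=\sigma$. Apply (i).
\end{proof}

\begin{proposition}[The least number of bad elements]\label{prop:exact}
There are at least $\nu$ idle elements. If $|B|=\nu$, then
$B=\{\top\}\cup C$, and $S\setminus C$ is a Latin semiring $S(Q^*,H)$ with
$L=A$ and $M=Z$.
\end{proposition}
\begin{proof}
In this proof $0$ and $1$ are considered only if they belong to $C$. The
elements of $\{\top\}\cup C$ are idle, and there are $\nu$ of them unless
$1=\top$.

Suppose that $1=\top$. Then every $z=x\circ y$ satisfies $z\leq x$. Take
$\sigma$ and $u$ from Lemma~\ref{lem:idle}(iii). The idle element $u$ lies
between two good elements, so it differs from $\top$ and $0$. This gives
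$\nu$ idle elements. Moreover, $\sigma$ lies above two elements of the
antichain $A$, and hence below no element of $A$. Thus
$\sigma\notin A\cup Z\cup\{u,0\}$. Also $\sigma\ne1$, since $\sigma y$ is
bad for a good $y$. Therefore $|B|>\nu$ in this case.

Now let $|B|=\nu$. Then $B=\{\top\}\cup C$, and every bad element is idle.
None of them can be the element $u$ of Lemma~\ref{lem:idle}(iii); for $1$
this follows from part (ii) of that lemma. Consequently
\begin{equation}\label{eq:nodescent}
 \text{no element of $Z$ lies below an element of $A$.}
\end{equation}
A common upper bound of two distinct elements of $Z$ is therefore $1$ or
$\top$.

Let $\sigma\in ZA$ and $w\in A\setminus\{\sigma\}$. By
Lemma~\ref{lem:products}, $zw=z'w=\sigma$ for distinct $z,z'\in Z$. Since
$(z+z')w=\sigma\ne w$, we have $z+z'=\top$. Thus $\sigma=\top w$ lies above
every $a\circ w$, so it is $1$ or $\top$. Lemma~\ref{lem:idle}(ii) excludes
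$1$. Hence $ZA=AZ=\{\top\}$. By monotonicity, $\top a=a\top=\top\top=\top$
for $a\in A$. Since $Z\subseteq AA$, every product of two elements of
$A\cup Z\cup\{\top\}$, not both in $A$, now equals $\top$.

No element $s\notin C$ lies below $1$. Otherwise $sy\leq y$ for all
$y\in A$, which contradicts \eqref{eq:nodescent} if $s\in A$ and the
preceding paragraph if $s\notin A$. Thus $S\setminus C$ is upward closed,
and in particular closed under addition. By
Corollary~\ref{cor:antichain}(i) and \eqref{eq:nodescent}, its order is
given by a graph $H\subseteq A\times Z$. This graph consists of covering
pairs, so it has no $4$-cycle.

Finally, let $x,y\in A$ with $xy\ne\top$, and take a tight triple
$(x',y',xy)$ with $x'\geq x$ and $y'\geq y$. Both factors lie outside $C$,
and hence in $A$. Thus $x'=x$ and $y'=y$. If $x=s/s$ for a good $s$, then
Corollary~\ref{cor:antichain}(iii) gives $x\circ a\leq a$ whenever the
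product is defined, contrary to \eqref{eq:nodescent}. Dually,
$y\ne s\ld s$. By Lemma~\ref{lem:proper} the triple is proper. Its third
entry is not idle, so it belongs to $Q^*$. This identifies the
multiplication.
\end{proof}

\section{Finite basis constructions}\label{sec:positive}
\subsection{Paths and cycles}
The flat case $H=\varnothing$ of the next theorem is covered by the work of
Gao and Ren on $3$-nilpotent flat semirings \cite{GR}.

\begin{theorem}\label{thm:latinFB}
Every Latin semiring is hereditarily finitely based.
\end{theorem}
\begin{proof}
Let $\mathcal V$ be a subvariety of $\Var(S(Q,H))$. Put $r=|L|!$ and
$N=3+r(2^{r+2}+3)$. Call a word \emph{short} if its length is at most two.
Let $\Sigma$ consist of $xyz+t\eq xyz$ and all absorptions $w\preceq p$ on
$N$ fixed variables that hold in $\mathcal V$, where $w$ has length at most
three and the words of $p$ are short. This is a finite set of valid
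identities. The first one makes all words of length at least three equal,
and makes them absorb every term. It remains to derive an arbitrary valid
absorption $w\preceq p$ with these length restrictions.

\emph{Saturation.} Let $q$ be one of the polynomials
\[
 xy+x'y,\qquad yx+yx',\qquad x_0x_1+x_1x_2+\cdots+x_{r-1}x_r,
\]
where $\{x_0,x_r\}=\{x,x'\}$ in the third case. If the value of $q$ in
$S(Q,H)$ is not $\top$, all its summands have the same value $z\in M$.
Then $x$ and $x'$ have equal values. For the first two polynomials this is
the Latin property. For the third, the pairs $(a,a')$ with $(a,a',z)\in Q$
define a partial injection of $L$. A trajectory with $r\geq|L|$ steps lies
on a cycle, whose length divides $r$.

It follows that $v'\preceq v+q$ is valid whenever $v$ is short and $v'$ is
obtained from $v$ by replacing one occurrence of $x$ by $x'$. Up to
renaming, these absorptions belong to $\Sigma$. Let $X$ be the set of
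variables of $p$ and $w$. Add to $p$ every short word over $X$ whose
absorption by $p$ follows from $\Sigma$. This changes $p$ by a derivable
identity.

\emph{Compression.} Call $x,x'\in X$ \emph{twins} if, for all $y\in X$,
\[
 x\in p\iff x'\in p,\qquad xy\in p\iff x'y\in p,\qquad yx\in p\iff yx'\in p.
\]
On the twin classes draw an arc $[x]\to[y]$ when $xy\in p$, and mark $[x]$
when $x\in p$. By saturation, all indegrees and outdegrees are at most one,
and every directed walk of length $r$ is closed. Each component is
therefore a directed path or cycle with at most $r$ vertices. There are at
most $2^{r+2}$ isomorphism types of such marked components.

Retain one component of each type that occurs, together with the components
containing variables of $w$. Let $X_0$ consist of $\supp(w)$ and one
variable from each retained class. Then $|X_0|\leq N$. Map the retained
components identically, and every other component isomorphically to a
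retained one. This lifts to a substitution $\rho:X\to X_0$ fixing $X_0$,
with $\rho(w)=w$ and $\rho(p)\subseteq p$. The absorption
$w\preceq\rho(p)$ holds in $\mathcal V$, so it belongs to $\Sigma$ up to
renaming. It implies $w\preceq p$.
\end{proof}

\subsection{An adjoined zero}
Write $T^0$ for the result of adjoining a zero to an ai-semiring $T$.

\begin{proposition}\label{prop:zero}
Let $T$ be a Latin semiring with an element $a$ such that
$a\leq a^2\ne\top$. Then $T^0$ is finitely based, whether or not its zero
is named.
\end{proposition}
\begin{proof}
Call a word \emph{long} if its length is at least three. Its value in $T^0$
is $0$ if some variable in it is $0$, and is $\top$ otherwise. Hence
\[
 xyz\eq yxz\eq xzy\eq x^2yz,\qquad xyzt\preceq xyz
\]
are valid. They allow the letters of a long word to be permuted and
duplicated, and so identify any two long words with the same support.
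Adjoin all valid absorptions in two variables whose words have length at
most three.

Let $w\preceq p$ be valid. Assigning $0$ outside $\supp(w)$ shows that the
words of $p$ supported in $\supp(w)$ form a nonempty polynomial $p'$ with
$w\preceq p'$ valid. If $w$ is short, this absorption has at most two
variables and reduces to an adjoined one. If $w$ is long, assign $a$ to all
variables. Every short word then lies below $a^2\ne\top$, so $p'$ contains
a long word $v$. The displayed laws give $w\eq vw\preceq v$.

If the zero is named, add its defining laws. Every term then reduces to $0$
or to a polynomial, and no polynomial is identically zero in $T^0$.
\end{proof}

\section{A nonfinite basis obstruction}\label{sec:negative}
The semiring $S_7=\{1,a,\top\}$ has identity $1$ and absorbing element
$\top$, with $a^2=1+a=\top$. It is nonfinitely based \cite{JRZ}. More
generally, every finite ai-semiring whose variety contains $S_7$ is
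nonfinitely based \cite{WYW,YS}. Without constants, the next proposition is
a case of that theorem, since the subsemiring generated by $1$ and $g$ maps
onto $S_7$. We include a short proof that also covers named constants. It
uses the private-point argument of \cite{WYW}, as presented in \cite{Five}.

\begin{proposition}\label{prop:negative}
Let $1\in C$ and $S\in\K_C(n)$, and suppose that $S\setminus C$ is a Latin
semiring. Suppose that some $g\in S$ satisfies $g^k\leq g$, with $k\geq0$,
only for $k=1$. Then $S$ is nonfinitely based, whichever elements of $C$
are named by constants.
\end{proposition}
\begin{proof}
Terms expand to finite sets of words. The empty word is allowed if $1$ is
named, and the empty set if $0$ is named. Let $\Sigma$ be a finite set of
identities of $S$. Choose $N\geq1$ bounding the number and the lengths of
the words on each side of these identities. Put $K=N^{N+1}$, and choose a
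prime $q>K$.

Use the points of $\mathbb F_q^3$, in a fixed order, as variables. Let $w$
be their product. For an affine plane $\Pi$, let $w_\Pi$ be the product of
its points in the same order, and put $p=\sum_\Pi w_\Pi$. Then $w\preceq p$
holds in $S$. This is clear if $0\in C$ and a variable has value $0$.
Otherwise, if three variables have values other than $1$, a plane through
them gives $w_\Pi=\top$. If at most two do, a plane through them gives
$w_\Pi=w$.

Let $U$ consist of the words that list the points of a plane once each, in
any order. We claim that a word $v$ absorbed in $S$ by a sum of at most $K$
words of $U$ belongs to $U$. The sum is nonempty, as the assignment of $1$
to all variables shows. Let $\Pi_1,\ldots,\Pi_k$ be the distinct planes
involved. Two planes share at most $q$ points and $Kq<q^2$. Thus each
$\Pi_i$ has a point $x_i$ in no other $\Pi_j$.

Let $m(x)$ be the multiplicity of $x$ in $v$. If a set $Y$ of variables
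meets each $\Pi_i$ exactly once, assigning $g$ on $Y$ and $1$ elsewhere
gives $\sum_{x\in Y}m(x)=1$. Taking $Y=\{x_1,\ldots,x_k\}$, we may assume
that $m(x_1)=1$ and that the other $m(x_i)$ vanish. For an arbitrary
variable $x$, take $Y=\{x\}\cup\{x_i:x\notin\Pi_i\}$. This gives $m(x)=1$
for $x\in\Pi_1$ and $m(x)=0$ otherwise, proving the claim.

A step in a deduction from $\Sigma$ replaces $P\varphi(s)P'+R$ by
$P\varphi(s')P'+R$. Here $s\eq s'$ or its reverse belongs to $\Sigma$,
$\varphi$ is a substitution, and $P,P',R$ are possibly absent polynomials.
Suppose that the first polynomial is contained in $U$. Take a word
$v=uv'u'$ with $u\in P$, $v'\in\varphi(s')$ and $u'\in P'$. Choose subsets
$\psi(x)\subseteq\varphi(x)$ of size at most $N$, nonempty whenever
$\varphi(x)$ is nonempty, such that $v'\in\psi(s')$. Then $u\psi(s)u'$
consists of at most $K$ words of $U$, and it absorbs $v$ in $S$. By the
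claim, $v\in U$.

Every polynomial deducible from $p$ is therefore contained in $U$. Since
$w\notin U$, the valid identity $p\eq p+w$ does not follow from $\Sigma$.
\end{proof}

\section{Completion of the classification}\label{sec:assembly}
\subsection{Enumeration and isomorphism types}
For each algebra satisfying Proposition~\ref{prop:coarse}(i)--(iv), fix
sets $A,Z,B$ as in Section~\ref{sec:good}.

\begin{proposition}[Additional bad elements are rare]\label{prop:rare}
At most $n^{-\eta n/300}|\K_C(n)|$ of these algebras have $|B|>\nu$.
\end{proposition}
\begin{proof}
Put $b=|B|=\nu+j$, where $1\leq j=O(n^{0.7})$.

\emph{Step 1: an admissible pair.} Set aside $\nu$ idle elements, using
Proposition~\ref{prop:exact}. Form $L$ by adding to $A$ each other bad
element $u$ with $p(u)\leq\varepsilon n$. Form $M$ by adding the rest to
$Z$; by Lemma~\ref{lem:role}, they satisfy $q(u)\leq\varepsilon n$. Then
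$|L|+|M|=n-\nu$, and both sets have size $(1/2+o(1))n$. Put
$Q=\Gamma\cap(L\times L\times M)$. By \eqref{eq:close} and
Proposition~\ref{prop:coarse}(ii), $|Q|\geq|L||M|-n^{1.8}$.

Let $H$ consist of the covering pairs $a<z$ of $S$ with $a\in A$ and
$z\in Z$. If $1\in C$, keep only those for which $z$ occurs in neither row
$a$ nor column $a$ of $Q$. By Lemma~\ref{lem:covers}, the pair $(Q,H)$ is
admissible and $|H|\leq2n^{3/2}$.

Let $u$ be one of the $j$ added elements. Adding $u$ alone to the
corresponding member of $(A,Z)$ destroys density, by maximality. The old
lines lose no triples, so the failure occurs on a line of $u$. In $Q$, this
line has at most $(1/2-\eta)n+2b\leq(1/2-\eta/2)n$ triples. Choose one such
line for each $u$, obtaining a set $J$ of $j$ lines. Their elements are
bad, and so are incident with no edge of $H$.

\emph{Step 2: recovery of $S$.} Suppose that $A,Z,L,M,Q,H$ are given.
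Record the tight triples outside $Q$. At most $3b^2$ tight triples have two
or more bad entries. By Lemma~\ref{lem:proper}, all others are diagonal or
proper. The set of diagonal tight triples has at most $(n+1)^24^n$ possible
values, by Corollary~\ref{cor:antichain}(iii) and its dual. A proper tight
triple outside $Q$ with at most one bad entry is counted by $p(u)$ for an
added $u\in L$, or by $q(u)$ for an added $u\in M$. There are at most
$\varepsilon nj$ of these.

Record also all comparabilities involving a bad element, and the label of
$1$ if $1\in C$. These data determine the order. Indeed, by
Corollary~\ref{cor:antichain}(i) and Lemma~\ref{lem:idle}(iii), every
covering pair of good elements has the form $a<z$ with $a\in A$ and
$z\in Z$. If it is not in $H$, then $1\in C$, and $Q$ contains $(x,a,z)$ or
$(a,x,z)$ for some $x$. For either tight triple, \eqref{eq:residuals} shows
that $a\leq z$ if and only if $1\leq x$. The latter information has been
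recorded, since $1$ is bad. We thus know a set of valid comparabilities
containing all covering pairs.

By Lemma~\ref{lem:tight}, $S$ is determined. The number of possible records
is at most
\[
 (n^3+1)^{3b^2+\varepsilon nj}\,(n+1)^24^n\cdot3^{bn}\cdot n=n^{o(nj)},
\]
uniformly in $j$, because $b\leq4j$ and $b=O(n^{0.7})$.

\emph{Step 3: comparison.} There are at most $5^n2^j$ choices of
$(A,Z,L,M,J)$. Fix one, and fix $H$. Apply Lemma~\ref{lem:switching} with
the graph $H$ if $1\in C$, and with the empty graph otherwise. Among the
squares $Q$ for which $(Q,H)$ is admissible, at most a proportion
$n^{-\eta nj/200}$ can arise in Step 1. Sum over $H$ and apply
Lemma~\ref{lem:construction}. The number of algebras with this value of $j$
is at most
\[
 n^{o(nj)}\,n^{-\eta nj/200}\,|\K_C(n)|.
\]
Summing over $j\geq1$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
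The formula for $|\K_C(n)|$ follows from Proposition~\ref{prop:coarse} and
\eqref{eq:F}. By Propositions~\ref{prop:coarse} and~\ref{prop:rare}, all but
a proportion $2n^{-\eta n/300}$ of the algebras have $|B|=\nu$. They
satisfy (i) by Proposition~\ref{prop:exact}. They satisfy (ii) by density,
\eqref{eq:close} and Proposition~\ref{prop:coarse}.

Suppose that such an algebra has an automorphism $\alpha\ne\mathrm{id}$. It
fixes $\top$ and the elements of $C$. It preserves $Z$, which is the set of
products in $S\setminus C$ other than $\top$, and hence preserves $A$ and
$Q^*$. Choose a line whose element is moved. Each of its at least $n/3$
triples has a moved entry in another position, by the Latin property. Thus
at least $n/6$ lines in one position have moved elements, and $\alpha$ moves
at least $n^2/18$ triples of $Q^*$.

There are consequently at most $n^2/4-n^2/36$ orbits of $\alpha$ on $Q^*$.
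The algebra is determined by its order, the set $C$, the map $\alpha$, and
one triple from each orbit. The number of possibilities is at most
\[
 \exp(O(n^{3/2}\log n))\cdot n!\cdot2^{n^2}n^{n^2/4-n^2/36}
 \leq\exp(F(n)-n^2).
\]
By \eqref{eq:lower}, this proves the labelled assertion, including (iii).

An isomorphism type is represented by $n!/|\Aut S|$ labelled algebras. The
number of types thus lies between $|\K_C(n)|/n!$ and $|\K_C(n)|$, and
satisfies the same formula. For the exceptions to
Proposition~\ref{prop:coarse}, use $|\Aut S|\leq n!$. For all other
algebras, use $|\Aut S|\leq n^{o(n)}$. The number of types failing one of
(i)--(iii) is then at most
\[
 \bigl(n!\exp(-n^{1.6})+n^{o(n)}n^{-\eta n/300}\bigr)\frac{|\K_C(n)|}{n!}.
\]
Both versions of the theorem follow with $c=\eta/400$.
\end{proof}

\subsection{The four classes}
\begin{lemma}\label{lem:loop}
The proportion of $S\in\K_{\{0\}}(n)$ of the form $T^0$, where $T$ is a
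Latin semiring with an element $a\leq a^2\ne\top$, tends to one. The same
holds for isomorphism types.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:structure}, we may choose uniformly among the algebras
$S(Q,H)^0$ on $[n]$ that satisfy part (ii) of that theorem. Such an algebra
determines $L,M,Q,H$, since $M$ is the set of products other than $0$ and
$\top$. Condition on $L$ and $M$, and put $\ell=|L|$. Then $Q$ and $H$ are
independent, and $H$ is uniform among the graphs without $4$-cycles.

The incidence graph of a projective plane of suitable prime order gives
such a graph with $\Omega(n^{3/2})$ edges, and all its subgraphs are
allowed. Only $\exp(O(n^{1.4}\log n))$ graphs have at most $n^{1.4}$ edges.
Thus $|H|>n^{1.4}$ with probability $1-o(1)$. Given $Q$ and $|H|$, all pairs
in $L\times M$ are equally likely to be edges. The expected fraction of
edges $(a,z)$ for which row $a$ omits $z$ is therefore at most
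$n^{1.8}/(|L||M|)=o(1)$. Hence, with probability $1-o(1)$, the set
\[
 G=\{(a,y)\in L\times L:(a,y,z)\in Q\text{ and }(a,z)\in H\text{ for some }z\}
\]
has at least $n^{1.4}/2$ elements.

Permuting the columns of $Q$ independently and uniformly at random leaves
the distribution of $(Q,H)$ unchanged. Let $X$ count the cells of $G$ that
are carried to the diagonal. For fixed $G$,
\[
 \mathbb EX=\frac{|G|}{\ell},\qquad
 \mathbb E[X(X-1)]\leq\frac{|G|^2}{\ell(\ell-1)}.
\]
Chebyshev's inequality gives $\Pr(X=0)\leq\ell/|G|+1/(\ell-1)=o(1)$. A cell
carried to $(a,a)$ gives $a\leq a^2\ne\top$.

For isomorphism types, Theorem~\ref{thm:structure}(iii) allows us to
consider only algebras with trivial automorphism group. Each of these types
has exactly $n!$ labellings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The first row, with its hereditary assertion, follows from
Theorems~\ref{thm:structure} and~\ref{thm:latinFB}. The second follows from
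Lemma~\ref{lem:loop} and Proposition~\ref{prop:zero}.

Let $1\in C$, and let $S$ satisfy Theorem~\ref{thm:structure}(i),(ii).
Suppose that $1\leq y$ for every $y\in L$. Then $a\leq ay$ for all
$a,y\in L$, so $(a,z)\in H$ whenever $z$ occurs in row $a$. Two rows share
at least $2n/3-|M|\geq2$ symbols, which produces a $4$-cycle in $H$. Hence
some $g\in L$ satisfies $1\not\leq g$. For $k\geq2$, the power $g^k$ lies
in $M\cup\{\top\}$ and is not below $g$. Proposition~\ref{prop:negative}
now gives the last two rows.
\end{proof}

\begin{remark}
In the first row, the bound $n^{-cn}$ is best possible apart from the value
of $c$. Deleting two elements of $L$ from a Latin semiring leaves a
subsemiring, so Theorem~\ref{thm:structure} gives
$|\K_\varnothing(n)|\leq n^{O(n)}|\K_\varnothing(n-2)|$. Take a Latin
semiring of order $n-2$, identify its top with that of $S_7$, and let all
sums and products between the two parts equal $\top$. The result is an
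ai-semiring of order $n$ containing $S_7$, so it is nonfinitely based by
\cite{WYW,YS}. These algebras form a proportion at least $n^{-O(n)}$.
\end{remark}

\paragraph{\bfseries Further questions.}
The argument gives no useful estimate of the order at which the proportion
of nonfinitely based ai-semirings begins to fall. It also leaves out the
commutative ai-semirings, which form a vanishing proportion of each class.
Symmetric partial Latin squares are natural candidates for their typical
multiplications.

\section*{AI Use Disclosure}
This paper, including its proofs, was produced by an AI system. No step of
the proofs depends on a computer calculation.

\end{document}
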